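\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
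\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\vLam}{\check{\Lambda}}
\newcommand{\vlam}{{\check{\lambda}}}
\newcommand{\vmu}{{\check{\mu}}}
\newcommand{\vnu}{{\check{\nu}}}
\newcommand{\valpha}{{\check{\alpha}}}
\newcommand{\Fratila}{Fr\u{a}\c{t}il\u{a}}

\title[Smallness of induction on an elliptic curve]{A short proof of the smallness of induction for semistable $G$-bundles on an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Extending work of Ben-Zvi and Nadler, \Fratila{} showed that each component of the stack of semistable $G$-bundles on an elliptic curve is the target of a small parabolic induction map, which is generically a Galois covering under a relative Weyl group. We give a short proof of this theorem. It treats parabolic reductions as degree zero subbundles of the adjoint bundle, and rests on the fact that such subbundles are closed under sums and intersections.
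\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It follows from Atiyah's classification \cite{Ati} that the rank and degree of a semistable vector bundle on an elliptic curve determine those of its Jordan--H\"older factors. For other reductive groups, the moduli spaces of semistable bundles were described by Laszlo \cite{Lasz} and by Friedman, Morgan and Witten \cite{FMW}. On the level of stacks, Ben-Zvi and Nadler \cite{BZN} showed that in degree zero, induction from a Borel subgroup behaves like the Grothendieck--Springer map: it is small, and generically a covering under the Weyl group. \Fratila{} \cite[Theorem 3.2]{Fr16} then found the statement that holds in every degree.

The purpose of this note is to give a simpler proof of his theorem, which reads as follows (the notation is explained in Section~\ref{S:prelim}).

\begin{thm*}[Theorem~\ref{T:main}]
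Let $X$ be an elliptic curve and $G$ a connected reductive group over an algebraically closed field of characteristic zero. For each degree $\vlam_G$ there is a smallest standard parabolic subgroup $P$, and a unique degree $\vlam_P$ for it, such that the induction map
\[
p:\Bun_P^{\vlam_P,\sst}\longrightarrow\Bun_G^{\vlam_G,\sst}
\]
is proper, surjective and small. Over the regular locus $p$ is a Galois covering with group $W_{M,G}=N_G(M)/M$, where $M$ is the Levi subgroup of $P$.
\end{thm*}

For instance, if $G=\GL_r$, the degree is $d$ and $e=\gcd(r,d)$, then $M=(\GL_{r/e})^e$ and the Galois group is the symmetric group on $e$ letters.

The only earlier proof in arbitrary degree that we know of is the one in \cite{Fr16}. One step of it was replaced in \cite{Fr21}, in order to allow positive characteristic. That proof obtains properness from Drinfeld's compactification \cite{BG}. It compares two reductions of the same bundle by means of Schieder's deeper reductions, his slope inequalities and filtrations of Weyl modules \cite{Schi}. To identify the Galois group, it shows that $W_{M,G}$ acts generically freely on isomorphism classes of $M$-bundles.

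We use none of these tools. If $\cF$ is semistable, then so is the vector bundle $\fg_\cF$, and the points of $p^{-1}(\cF)$ are the $P$-reductions $\sigma$ for which $\fp_\sigma\subset\fg_\cF$ has degree zero. Sums and intersections of degree zero subbundles are again degree zero subbundles. So for two such reductions $\sigma,\sigma'$, with $\fu$ the nilradical of $\fp$, both
\[
\fp_\sigma\cap\fp_{\sigma'}\qquad\text{and}\qquad(\fp_\sigma\cap\fp_{\sigma'})+\fu_\sigma
\]
are subbundles of degree zero. The first shows that the relative position of $\sigma$ and $\sigma'$ is constant along $X$, and the second that it normalizes $M$. Properness becomes the projectivity of a Quot scheme. Finally, we let $W_{M,G}$ act on the $M$-reductions of a fixed $G$-bundle, where the action is automatically free. Apart from foundational facts, the one theorem we quote is the classical result of Ramanan and Ramanathan \cite{RR} on the semistability of associated bundles, a version of which is also an input of \cite{Fr21}.

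Several ideas are taken from earlier work. Covering the fibre square of $p$ by stacks of bundles for intersections of two parabolics is the method of \cite{BZN,Fr16}, modelled on Springer theory \cite{Lu}. Bu and Hennecart \cite{BH} have recently constructed such stratifications for a large class of smooth stacks with good moduli spaces. The description of $P$, and the use of its minimality to restrict relative positions, are due to \Fratila{} \cite[Lemmas 2.12 and 3.7]{Fr16}. That properness comes from degree zero subsheaves being saturated is observed in \cite[Section 4]{BZN}. Lemma~\ref{L:split} is a variant of \cite[Proposition 3.2]{Lasz}, and the central twist in Lemma~\ref{L:exist} comes from \cite[Section 3.2]{Fr21}. Whatever we need from these sources is proved below.

Section~\ref{S:prelim} lists the standard facts we use and constructs $P$. Section~\ref{S:main} contains the proof. In Section~\ref{S:compl} we treat larger parabolics and comment on the Weyl group action.

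\section{Preliminaries}\label{S:prelim}

\subsection{Notations and conventions}
The ground field $k$ is algebraically closed of characteristic zero, and points are $k$-points unless stated otherwise. The curve $X$ is elliptic. A vector bundle on $X$ is \emph{acyclic} if its $H^0$ and $H^1$ vanish.

Let $G$ be a connected reductive group, with maximal torus and Borel subgroup $T\subset B$, cocharacter lattice $\vLam_G$ and simple coroots $\valpha_i$, $i\in\cI$. Lie algebras are denoted by gothic letters. A parabolic $Q$ is always taken to be standard, that is, to contain $B$. Its Levi subgroup is the one containing $T$, with simple coroots indexed by $\cI_Q\subset\cI$. We put $\vLam_{G,Q}=\vLam_G/\langle\valpha_i: i\in\cI_Q\rangle$.

A \emph{reduction} of a $G$-bundle $\cF$ to a closed subgroup $H$ is a section $\sigma$ of $\cF/H\to X$. An $H$-bundle $\cE$ is the same as a pair $(\cF,\sigma)$, and $\Bun_H\to\Bun_G$ is representable. The vector bundle associated with a representation $V$ of $H$ is written $V_\cE$ or $V_\sigma$. If $V\subset\fg$, it is a subbundle of $\fg_\cF$. We use the following foundational facts (see for instance \cite{Hoff}).

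\begin{itemize}
\item[(A)] The algebraic stack $\Bun_H$ is smooth, with tangent complex $R\Gamma(X,\fh_\cE)[1]$ at $\cE$. Hence its dimension at $\cE$ is $-\deg\fh_\cE$, and for $H\subset H'$ the map $\Bun_H\to\Bun_{H'}$ is \'etale exactly where $(\fh'/\fh)_\cE$ is acyclic.
\item[(B)] The connected components $\Bun_G^{\vlam_G}$ of $\Bun_G$ are indexed by the \emph{degrees} $\vlam_G\in\vLam_{G,G}$. The line bundle associated with a character $\chi$ and a bundle of degree $\vlam_G$ has degree $\langle\vlam_G,\chi\rangle$.
\end{itemize}
The degree of a $Q$-bundle is that of its Levi quotient, so it lies in $\vLam_{G,Q}$. Its image in $\vLam_{G,G}$ is the degree of the induced $G$-bundle.

\subsection{Vector bundles of degree zero}
Let $\cC$ be the class of semistable vector bundles of degree zero on $X$. It is closed under direct sums and under tensoring by $\Pic^0(X)$.

\begin{lemma}\label{L:vb}
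Let $\cV\in\cC$ and let $\cV',\cV''\subset\cV$ be subsheaves of degree zero.
\begin{enumerate}
\item $\cV'$, $\cV'\cap\cV''$ and $\cV'+\cV''$ are subbundles of degree zero. The dimension of the intersection of fibres $\cV'_x\cap\cV''_x$ does not depend on $x\in X$.
\item If $\cV$ is acyclic, then so are $\cV'$ and the dual of $\cV$.
\item $\cV\otimes\cL$ is acyclic for all but finitely many $\cL\in\Pic^0(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Subsheaves of $\cV$ have degree $\le0$, so those of degree zero are saturated. The degrees of $\cV'\cap\cV''$ and $\cV'+\cV''$ add up to zero, hence both vanish. The subbundle $\cV'+\cV''$ has fibres $\cV'_x+\cV''_x$, which gives the last claim.

(2) By Riemann--Roch, a bundle of degree zero is acyclic as soon as $H^0=0$. For the dual, use Serre duality and the triviality of the canonical bundle.

(3) A nonzero section of $\cV\otimes\cL$ makes $\cL^{-1}$ a Jordan--H\"older factor of $\cV$.
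\end{proof}

\subsection{Semistability}
Every $\vlam\in\vLam_G$ has a unique expression
\[
\vlam=z+\sum_{i\in\cI}c_i(\vlam)\,\valpha_i,\qquad c_i(\vlam)\in\Q,
\]
with $z$ a rational cocharacter of the centre $Z(G)$. For $i\notin\cI_Q$ the function $c_i$ descends to $\vLam_{G,Q}$.

\begin{defin}
A degree $\vnu\in\vLam_{G,Q}$ is \emph{admissible} if $c_i(\vnu)=0$ for all $i\notin\cI_Q$. A $G$-bundle is \emph{semistable} if the degree $\vnu$ of any of its reductions to any parabolic $Q$ satisfies $c_i(\vnu)\le0$ for all $i\notin\cI_Q$.
\end{defin}

This is Ramanathan's notion of semistability \cite{Ram}. Admissibility is the equality of slopes $\phi_Q(\vnu)=\phi_G(\vlam_G)$ of \cite{Fr16}, written in coordinates. The character $\det\fq$ of $Q$ pairs to zero with $\valpha_i$ for $i\in\cI_Q$, and positively with the other simple coroots. So a $Q$-bundle $\cE$ of degree $\vnu$ satisfies
\begin{equation}\label{E:deg}
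\deg\fq_\cE=\sum_{i\notin\cI_Q}a_i\,c_i(\vnu),\qquad a_i=\langle\valpha_i,\det\fq\rangle>0.
\end{equation}
We quote the following from \cite[Theorem 3.18]{RR}. It holds on curves of any genus.
\begin{itemize}
\item[(C)] Let $L$ be a connected reductive group, $\cE$ a semistable $L$-bundle, and $V$ a representation of $L$ on which $Z(L)^\circ$ acts by scalars. Then $V_\cE$ is semistable.
\end{itemize}
By (C) in one direction, and by \eqref{E:deg} for maximal parabolics in the other, $\cF$ is semistable if and only if $\fg_\cF\in\cC$. In particular semistability is an open condition. We write $\Bun_Q^{\vnu,\sst}$ for the stack of $Q$-bundles of degree $\vnu$ whose induced $G$-bundle is semistable.

\subsection{Reductions of semistable $G$-bundles}
Fix $\vlam_G\in\vLam_{G,G}$ and a lift $\vlam\in\vLam_G$. Define the parabolic $P$ by
\[
\cI_P=\{i\in\cI: c_i(\vlam)\notin\Z\}.
\]

\begin{lemma}\label{L:parabolic}
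A parabolic $Q$ has an admissible degree lying over $\vlam_G$ if and only if $Q\supset P$, and this degree is then unique. A reduction $\sigma$ of a semistable $G$-bundle to $Q$ has admissible degree if and only if $\deg\fq_\sigma=0$.
\end{lemma}

\begin{proof}
The degrees over $\vlam_G$ are the classes of $\vlam+\sum_{i\notin\cI_Q}m_i\valpha_i$ with $m_i\in\Z$. Such a class is admissible exactly when $m_i=-c_i(\vlam)$ for all $i\notin\cI_Q$. For the second statement, all the terms in \eqref{E:deg} are $\le0$.
\end{proof}

Let $\vlam_P$ be the admissible degree of $P$ over $\vlam_G$, and abbreviate
\[
\cP=\Bun_P^{\vlam_P,\sst},\qquad\cG=\Bun_G^{\vlam_G,\sst}.
\]
By the lemma, \emph{$\cP$ classifies the bundles $\cF\in\cG$ together with a $P$-reduction $\sigma$ such that $\deg\fp_\sigma=0$.}

Write $P=M\ltimes U$. Choose a cocharacter $\vmu:\Gm\to Z(M)$ whose weight spaces $\fg_j\subset\fg$ satisfy $\fg_0=\fm$ and $\bigoplus_{j>0}\fg_j=\fu$. A closed subgroup $H$ with $M\subset H\subset P$ equals $M\ltimes(H\cap U)$. We write $\Bun_H^{\vlam_P}$ for the stack of $H$-bundles whose quotient $M$-bundle has degree $\vlam_P$.

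\begin{lemma}\label{L:H}
Let $M\subset H\subset P$. The stack $\Bun_H^{\vlam_P}$ is irreducible. If $\cE$ is one of its points and $V$ is a subquotient of the $H$-module $\fg$, then $\deg V_\cE=0$.
\end{lemma}

\begin{proof}
As $t\to0$, conjugation by $\vmu(t)$ contracts $H$ onto $M$, and so deforms any $H$-bundle to the one induced from its quotient $M$-bundle. Thus the stack is connected by (B), and it is smooth by (A). The character $\det V$ kills $Z(G)$ and the $\valpha_i$ with $i\in\cI_P$, so it pairs to zero with the admissible degree $\vlam_P$.
\end{proof}

\begin{defin}
A point $(\cF,\sigma)$ of $\cP$ is \emph{regular} if $(\fg/\fp)_\sigma$ is acyclic.
\end{defin}

By (A), the regular points form the open substack $\cP^\reg$ on which $\cP\to\cG$ is \'etale. An invariant form identifies $\fu$ with the dual of $\fg/\fp$, so regularity is also equivalent to the acyclicity of $\fu_\sigma$.

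\section{Main theorem and proofs}\label{S:main}

\begin{defin}
A representable map $Y\to Y'$ is \emph{small} if it is proper, the fibre product $Y\times_{Y'}Y$ has the same dimension as $Y'$, and each of its irreducible components of that dimension dominates $Y'$.
\end{defin}

\begin{thm}[\Fratila]\label{T:main}
Let $P$ and $\vlam_P$ be attached to $\vlam_G$ as above.
\begin{enumerate}
\item The induction map $p:\cP\to\cG$ is proper, surjective and small.
\item The regular locus $\cP^\reg$ is the preimage of a dense open substack $\cG^\reg\subset\cG$, and $\cP^\reg\to\cG^\reg$ is a connected Galois covering with group $W_{M,G}$.
\item If $Q$ is a parabolic, $\vnu\in\vLam_{G,Q}$ lies over $\vlam_G$ and $\Bun_Q^{\vnu,\sst}\to\cG$ is small, then $Q\supset P$ and $\vnu$ is the image of $\vlam_P$.
\end{enumerate}
\end{thm}

We first prove properness, then describe pairs of reductions, and then study regular bundles.

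\begin{prop}\label{P:proper}
The map $p$ is proper.
\end{prop}

\begin{proof}
Let $S\to\cG$ be given by a bundle $\cF$ on $X\times S$, with $S$ of finite type. Let $R$ be the Quot scheme of quotients of $\fg_\cF$ of rank $\dim G/P$ and degree zero. It is projective over $S$ \cite[Theorem 2.2.4]{HL}. By Lemma~\ref{L:vb}(1) the universal quotient is locally free on each fibre, hence locally free by flatness. So $R$ classifies the subbundles of $\fg_\cF$ of rank $\dim P$ and degree zero.

The map $gP\mapsto\Ad(g)\fp$ embeds $\cF/P$ as a closed subscheme of the Grassmann bundle of $\fg_\cF$. Therefore $\cP\times_\cG S$ is the locus of those $r$ in $R$ for which the tautological map from $X\times\{r\}$ to the Grassmann bundle factors through $\cF/P$. This condition defines a closed subscheme of $R$.
\end{proof}

For $n\in N_G(T)$ put $H_n=P\cap nPn^{-1}$. The map $gH_n\mapsto(gP,gnP)$ identifies $G/H_n$ with a $G$-orbit in $G/P\times G/P$, so an $H_n$-reduction induces a pair of $P$-reductions. By the Bruhat decomposition there are finitely many orbits, and all have this form. The next proposition is the heart of the proof.

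\begin{prop}\label{P:pairs}
Let $(\cF,\sigma)$ and $(\cF,\sigma')$ be points of $\cP$. Then $(\sigma,\sigma')$ is induced by a reduction of $\cF$ to $H_n$, for some $n\in N_G(T)$ that normalizes $M$. In particular $M\subset H_n\subset P$.
\end{prop}

\begin{proof}
The pair $(\sigma(x),\sigma'(x))$ lies in one orbit $O$ for general $x\in X$, and in its closure for all $x$. Its stabilizer has Lie algebra $(\fp_\sigma)_x\cap(\fp_{\sigma'})_x$, whose dimension is constant by Lemma~\ref{L:vb}(1). The orbits in the boundary of $O$ have smaller dimension, so the pair lies in $O$ for all $x$. As $X$ is reduced, $(\sigma,\sigma')$ is induced by a reduction $\rho$ to some $H=H_n$.

Multiplying $n$ on the left by an element of $N_M(T)$ does not change $O$, so we may assume that the Borel subgroup $nBn^{-1}\cap M$ of $M$ is $B\cap M$. Then $Q=HU$ is a parabolic with $B\subset Q\subset P$ and $\fq=\fh+\fu$. The $Q$-reduction induced by $\rho$ has adjoint bundle
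\[
\fq_\rho=(\fp_\sigma\cap\fp_{\sigma'})+\fu_\sigma .
\]
The three subbundles on the right have degree zero by Lemma~\ref{L:H}. Hence so has $\fq_\rho$, by Lemma~\ref{L:vb}(1), and Lemma~\ref{L:parabolic} gives $Q=P$.

Thus $\fh+\fu=\fp$, and every root of $M$ is a root of $nPn^{-1}$. The same is true of its negative, so it is a root of the Levi subgroup $nMn^{-1}$. Therefore $M\subset nMn^{-1}$, with equality by dimension.
\end{proof}

\begin{lemma}\label{L:split}
Let $M\subset H\subset P$, and let $\cE$ be an $H$-bundle on $X\times S$ whose induced $P$-bundle is an $S$-point of $\cP^\reg$. Then $\cE$ has exactly one reduction to $M$.
\end{lemma}

\begin{proof}
Put $N=H\cap U$ and $\xi=d\vmu(1)\in\fm$. The centralizer of $\xi$ in $G$ is $M$. The adjoint action of $H$ preserves the affine space $\xi+\fn=(\xi+\fu)\cap\fh$. The $N$-orbit of $\xi$ has dimension $\dim\fn$, and it is closed because $N$ is unipotent. Hence $H/M\simeq\xi+\fn$, and $\cE/M$ is a torsor under the vector bundle $\fn_\cE$.

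On each fibre $X\times\{s\}$, the bundle $\fn_\cE$ has degree zero by Lemma~\ref{L:H} and is contained in the acyclic bundle $\fu_\cE$, so it is acyclic. By base change $H^0$ and $H^1$ of $\fn_\cE$ on $X\times S$ vanish. So the torsor has exactly one section.
\end{proof}

For an $M$-reduction $\tau$ of $\cF$, write $\tau^+$ for the induced $P$-reduction. Let $\cM\subset\Bun_M$ be the open substack of pairs $(\cF,\tau)$ such that $\cF\in\cG$ and the bundle
\[
\fg_\cF/\fm_\tau=\fu_\tau\oplus(\fg/\fp)_\tau
\]
is acyclic. The two summands are dual, and acyclic bundles have degree zero. So $\cM$ is precisely the preimage of $\cP^\reg$ in $\Bun_M$. Lemma~\ref{L:split} for $H=P$ now says that $\tau\mapsto\tau^+$ is an isomorphism over $\cG$:
\begin{equation}\label{E:iso}
\cM\xrightarrow{\ \sim\ }\cP^\reg .
\end{equation}

\begin{lemma}\label{L:exist}
The stack $\cM$ is not empty.
\end{lemma}

\begin{proof}
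We first recall why semistable $M$-bundles of degree $\vlam_P$ exist. Take a smooth map $S\to\Bun_M^{\vlam_P}$ from an irreducible variety. An unstable $M$-bundle comes from a stack $\Bun_Q^{\vnu}$, with $Q$ a parabolic of $M$, on which $\deg\fq_\cE>0$. By (A) this stack has negative dimension, whereas $\dim\Bun_M=0$. Its pullback to $S$ is thus an algebraic space of dimension less than $\dim S$, and has no point over the generic point of $S$. So the generic bundle is semistable, and by openness some $k$-point $\cE$ of $S$ is semistable.

Apply (C) and Lemma~\ref{L:H} to the irreducible $M$-summands of $\fg$. This gives $(\fg_j)_\cE\in\cC$ for all $j$. For $\cL\in\Pic^0(X)$, let $\cE'$ be the $M$-bundle induced from $(\cE,\cL)$ by the homomorphism $M\times\Gm\to M$, $(m,t)\mapsto m\vmu(t)$. It has degree $\vlam_P$, and
\[
\fg_{\cE'}=\bigoplus_j(\fg_j)_\cE\otimes\cL^{j}.
\]
This bundle lies in $\cC$, so the $G$-bundle induced by $\cE'$ lies in $\cG$. By Lemma~\ref{L:vb}(3), the summands with $j\ne0$ are acyclic for all but finitely many $\cL$, and then $\cE'\in\cM$.
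\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The stacks $\cP$ and $\cG$ are nonempty by Lemma~\ref{L:exist}, and irreducible by Lemma~\ref{L:H}, (A) and (B). Since $p$ is \'etale on $\cP^\reg\ne\emptyset$, the image $\cG^\reg=p(\cP^\reg)$ is open and dense. As $p$ is proper, it is surjective.

\smallskip
\emph{The Galois covering.} The group $W_{M,G}$ acts freely on $G/M$ by $gM\cdot n=gnM$, commuting with $G$. So it acts on $\Bun_M$ over $\Bun_G$, by $(\cF,\tau)\mapsto(\cF,\tau n)$, and freely on each fibre. It preserves $\cM$, because $\fm_{\tau n}=\fm_\tau$ inside $\fg_\cF$.

Let $(\cF,\sigma)\in\cP^\reg$, and let $(\cF,\sigma')$ be any point of the same fibre of $p$. By Proposition~\ref{P:pairs} the pair $(\sigma,\sigma')$ comes from an $H_n$-reduction with $n\in N_G(M)$. By Lemma~\ref{L:split} this comes in turn from an $M$-reduction $\tau$. In other words
\[
\sigma=\tau^+,\qquad\sigma'=(\tau n)^+ .
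\]
Here $\tau\in\cM$, so $\tau n\in\cM$ and $\sigma'$ is regular. Hence $p^{-1}(\cG^\reg)=\cP^\reg$. Moreover $W_{M,G}$, acting through \eqref{E:iso}, is simply transitive on the fibres of the \'etale surjection $\cP^\reg\to\cG^\reg$. This map is therefore a $W_{M,G}$-torsor, and its source is irreducible. This proves (2).

\smallskip
\emph{Smallness.} Put $\cZ=\cP\times_\cG\cP$. Its open substack $\cZ^\reg=\cP^\reg\times_\cG\cP^\reg$ is \'etale over $\cG$. It suffices to show that $\cZ^\reg$ is dense, for then every irreducible component of $\cZ$ has the dimension of $\cG$ and dominates it.

For $n\in N_G(T)$ normalizing $M$, let $\cZ_n\subset\Bun_{H_n}^{\vlam_P}$ be the open substack where both induced $P$-bundles lie in $\cP$. It maps to $\cZ$, and by Proposition~\ref{P:pairs} the images of the $\cZ_n$ cover $\cZ$. Any $(\cF,\tau)\in\cM$ induces a point of $\cZ_n$ whose image $(\cF,\tau^+,(\tau n)^+)$ lies in $\cZ^\reg$. Since $\cZ_n$ is irreducible by Lemma~\ref{L:H}, its whole image lies in the closure of $\cZ^\reg$. This proves (1).

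\smallskip
\emph{Minimality.} Suppose that $\cQ=\Bun_Q^{\vnu,\sst}\to\cG$ is small, and let $\cE\in\cQ$. The diagonal embeds $\cQ$ in $\cQ\times_\cG\cQ$, so $-\deg\fq_\cE=\dim\cQ\le\dim\cG=0$. Semistability gives the opposite inequality. So $\deg\fq_\cE=0$, and (3) follows from Lemma~\ref{L:parabolic}.
\end{proof}

\section{Complements}\label{S:compl}

\subsection{Larger parabolics}
The same argument determines all the small induction maps with target $\cG$.

\begin{cor}
Let $Q$ be a parabolic and let $\vnu\in\vLam_{G,Q}$ lie over $\vlam_G$. The map $\cQ=\Bun_Q^{\vnu,\sst}\to\cG$ is small if and only if $\vnu$ is admissible.
\end{cor}

\begin{proof}
Necessity is Theorem~\ref{T:main}(3). If $\vnu$ is admissible, then $p$ factors through a map $r:\cP\to\cQ$. The proofs of Lemma~\ref{L:H} and Proposition~\ref{P:proper} do not use the minimality of $P$, so $\cQ$ is irreducible and proper over $\cG$. Hence $r$ is proper.

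At a regular point of $\cP$, the degree zero subbundle $(\fq/\fp)_\sigma$ of $(\fg/\fp)_\sigma$ is acyclic, and so is the quotient $(\fg/\fq)_\sigma$. Thus $r$ is \'etale at that point, and $\cQ\to\cG$ is \'etale at its image. It follows that $r$ is surjective, and so is $\cZ\to\cQ\times_\cG\cQ$. The latter map sends the dense substack $\cZ^\reg$ into the locus where $\cQ\times_\cG\cQ$ is \'etale over $\cG$. That locus is therefore dense.
\end{proof}

\subsection{The action of the relative Weyl group}
The dense open substack $\cZ^\reg$ is isomorphic to $\cM\times W_{M,G}$. So the irreducible components of $\cZ$ are indexed by $W_{M,G}$, which recovers \cite[Proposition 3.8]{Fr16}.

Although $W_{M,G}$ acts freely on the fibres of $\cM\to\cG$, it need not act freely on the isomorphism classes in $\cM$. For $G=\PGL_2$ in degree zero, $\cM$ consists of the nontrivial line bundles of degree zero, and the Weyl group acts by inversion. It fixes the three classes of order two. The covering is nevertheless unramified there: the two reductions are distinct sections, exchanged by an automorphism of the $G$-bundle.

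\end{document}
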